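\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{dis}[lem]{Discussion}
\newtheorem{remark}[lem]{Remark}
\newtheorem{exam}[lem]{Example}

\newcommand{\m}{\mathbf m}
\newcommand{\oR}{\overline{R}}
\newcommand{\oI}{\overline{I}}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}

\title[The Gorenstein criterion for associated graded rings]
{A short proof of the Gorenstein criterion \\ for associated graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I$ be an $\m$-primary ideal in a Gorenstein local ring $(R,\m)$,
and let $J$ be a parameter ideal that is a reduction of $I$ with
reduction number $r$. Heinzer, Kim and Ulrich showed that the
Gorenstein property of the associated graded ring $G(I)$ is equivalent
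to the equalities $J:I^{r-i}=J+I^{i+1}$ for $0\le i\le r-1$. The hard
part is to deduce from these equalities that $G(I)$ is Cohen-Macaulay.
We do this in a few lines, in all dimensions at once, by reading off
coordinates in the free $R/J$-modules $J^k/J^{k+1}$. The resulting
proof of the theorem uses neither superficial elements nor any theorem
on lifting depth.
\end{abstract}

\maketitle

\section{Introduction}

To an ideal $I\subseteq\m$ in a Noetherian local ring $(R,\m)$ one
attaches the associated graded ring
$G(I)=\bigoplus_{n\ge 0}I^n/I^{n+1}$. Recall that $J\subseteq I$ is a
{\em reduction} of $I$ when $I^{n+1}=JI^n$ for some $n\ge 0$. The least
such $n$ is the {\em reduction number} $r_J(I)$. We put $I^n=R$ for
$n\le 0$, so that $I^mI^n\subseteq I^{m+n}$ for all integers $m$ and $n$.

Let $R$ be Gorenstein of dimension $d$, let $I$ be $\m$-primary, let
$J$ be a reduction of $I$ with $d$ generators, and put $r=r_J(I)$. The
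main theorem of Heinzer, M.-K.~Kim and Ulrich in \cite{HKU1}, their
Theorem 3.9, characterizes the Gorenstein property of $G(I)$ by the
conditions
\begin{equation}\label{colon}\tag{1.1}
J:I^{r-i}=J+I^{i+1}\qquad\text{for } 0\le i\le r-1,
\end{equation}
and shows that the first half of them suffices. The case $d=0$ goes
back to Ooishi \cite[Thm.1.5]{O}, and the case $r=1$, $d\ge 2$ to Corso
and Polini \cite[Cor.3.2]{CP}. Filtrations are treated in \cite{HKU2},
again by way of a preliminary result on the Cohen-Macaulay property.

Once $G(I)$ is known to be Cohen-Macaulay, the theorem is a statement
about the socle of an Artinian ring. The difficulty is to show that
(\ref{colon}) forces $G(I)$ to be Cohen-Macaulay. In
\cite[Lemma 3.7]{HKU1} this takes three steps. For $d=1$, an induction
gives the auxiliary identities $I^r:I^{r-i}=I^i$. A second computation
turns them into the Valabrega-Valla equalities $J\cap I^n=JI^{n-1}$.
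Both computations require $J$ to be principal. For $d\ge 2$ one
therefore enlarges the residue field, factors out a superficial
sequence of length $d-1$, and returns to $R$ by the depth-lifting
theorem known as Sally's machine \cite[Lemma 2.2]{HM}.

In Lemma \ref{key} we replace these three steps by one short induction
in which the dimension plays no role. The idea is to prove the stronger
equalities $J^k\cap I^n=J^kI^{n-k}$, keeping $n$ fixed and letting $k$
decrease. In Theorem \ref{main} we deduce the full criterion. No result
of \cite{HKU1}, \cite{HKU2} or \cite{O} is used. Apart from textbook
facts we quote only the criterion of Valabrega and Valla, which the
original proof needs as well.

Comparing coordinates in $J/J^2$ is a familiar device, for instance in
proofs that a link $I=J:\m$ satisfies $I^2=JI$. The closest earlier
argument we know is due to Y.~Kim \cite[Prop.3.17]{K}, who uses the
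freeness of $J/J^2$ to pass from $J:I^r=I$ to $J\cap I^2=JI$. This is
the case $k=1$, $n=2$ of our induction. For quasi-Gorenstein extended
Rees algebras, Kim obtains all the Valabrega-Valla equalities for
certain monomial ideals and almost complete intersections
\cite[Thms.3.14 and 3.19]{K}. Our contribution is the descent through
all the modules $J^k/J^{k+1}$, which yields these equalities from
(\ref{colon}) with no restriction on $I$. The socle and double
annihilator arguments in Section 3 are not new. They are a condensed
form of those in \cite[Thms.3.1 and 3.9]{HKU1}, written out so that the
proof is complete.

\section{Colon conditions and the Valabrega-Valla equalities}

We begin by listing the results to be quoted.

\begin{dis}\label{facts}
(a) If an ideal $J$ of a ring $R$ is generated by a regular sequence,
then $J^k/J^{k+1}$ is a free $R/J$-module for every $k\ge 0$
\cite[Thm.1.1.8]{BH}.

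\smallskip

(b) Let $I$ be a proper ideal of a Noetherian local ring $R$, let
$a_1,\dots,a_d\in I$ be a regular sequence generating an ideal $J$, and
let $a_j^*$ be the class of $a_j$ in $I/I^2$. By Valabrega-Valla
\cite[Cor.2.7]{VV}, the sequence $a_1^*,\dots,a_d^*$ is regular on
$G(I)$ if and only if $J\cap I^n=JI^{n-1}$ for every $n\ge 1$. In this
case the natural map
$$
G(I)/(a_1^*,\dots,a_d^*)\longrightarrow G(I/J)
$$
is an isomorphism, because in degree $n$ it is the projection from
$I^n/(JI^{n-1}+I^{n+1})$ onto $I^n/((J\cap I^n)+I^{n+1})$.

\smallskip

(c) Let $G=\bigoplus_{n\ge0}G_n$ be a Noetherian graded ring with $G_0$
Artinian local, and let $x_1,\dots,x_d$ be a homogeneous system of
parameters. Then $G$ is Gorenstein if and only if $x_1,\dots,x_d$ is a
regular sequence and $G/(x_1,\dots,x_d)$ is Gorenstein
\cite[(2.1.2), (3.1.19), (3.6.20)]{BH}.

\smallskip

(d) Every nonzero ideal of an Artinian local ring contains a nonzero
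socle element. The ring is Gorenstein if and only if its socle has
length one, and then $0:(0:K)=K$ for every ideal $K$
\cite[(3.2.10), (3.2.15)]{BH}.
\end{dis}

The next lemma is the heart of the proof. It relies on (a) alone.

\begin{lem}\label{key}
Let $J\subseteq I$ be ideals of a commutative ring $R$, with $J$
generated by a regular sequence. Let $r\ge 0$ be an integer such that
$I^{r+1}=JI^r$ and $J:I^{r-i}=J+I^{i+1}$ for $0\le i\le r-1$. Then
$$
J^k\cap I^n=J^kI^{n-k}\qquad\text{for } 1\le k\le n.
$$
\end{lem}

\begin{proof}
The equality $J:I^{r-i}=J+I^{i+1}$ also holds for $i\ge r$, where both
sides are $J$. We fix $n$ and use descending induction on $k$. The case
$k=n$ and the inclusion $\supseteq$ are clear.

Let $k<n$, put $i=n-k-1\ge 0$, and let $x\in J^k\cap I^n$. Then
$$
xI^{r-i}\subseteq I^{r+k+1}=J^{k+1}I^r\subseteq J^{k+1}.
$$
So $I^{r-i}$ annihilates the class of $x$ in the free $R/J$-module
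$J^k/J^{k+1}$. The coordinates of this class therefore lie in
$(J:I^{r-i})/J=(J+I^{n-k})/J$, which gives $x\in J^kI^{n-k}+J^{k+1}$.
Since $x\in I^n$ and $J^kI^{n-k}\subseteq I^n$, the induction
hypothesis now yields
\[
x\in J^kI^{n-k}+(J^{k+1}\cap I^n)
 =J^kI^{n-k}+J^{k+1}I^{n-k-1}=J^kI^{n-k}. \qedhere
\]
\end{proof}

Taking $k=1$ and applying Discussion \ref{facts}(b), we obtain a form
of \cite[Lemma 3.7]{HKU1} in which $R$ need not be Gorenstein and $I$
need not be $\m$-primary.

\begin{cor}\label{CM}
In the setting of Lemma $\ref{key}$, assume that $(R,\m)$ is Noetherian
local and $I\subseteq\m$. Then the classes in $I/I^2$ of a regular
sequence generating $J$ form a regular sequence on $G(I)$. In
particular, if $I$ is $\m$-primary, then $G(I)$ is Cohen-Macaulay.
\end{cor}

The following example, taken from \cite[Ex.3.12]{HKU1}, shows why the
lemma requires $I^{r+1}=JI^r$ rather than just $I^{r+1}\subseteq J$.

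\begin{exam}
Let $R=K[[t^4,t^5,t^6]]$ with $K$ a field, $I=(t^4,t^5)R$ and $J=t^4R$.
Then $J:I=I$, so with $r=1$ the colon condition holds and
$I^{r+1}\subseteq J$. However, $x=t^{10}$ lies in $J\cap I^2$ and not
in $JI$. The step of the proof that fails is $xI\subseteq J^2$, since
$t^{15}\notin t^8R$.
\end{exam}

\section{The Gorenstein criterion for $G(I)$}

We now prove \cite[Thm.3.9]{HKU1}. There is no assumption on the
residue field of $R$ or on the depth of $G(I)$, and the values $d=0$
and $r=0$ are allowed.

\begin{thm}[Heinzer-Kim-Ulrich]\label{main}
Let $I$ be an $\m$-primary ideal in a Gorenstein local ring $(R,\m)$ of
dimension $d$, let $J=(a_1,\dots,a_d)R$ be a reduction of $I$, and put
$r=r_J(I)$. The following conditions are equivalent:
\begin{enumerate}
\item The ring $G(I)$ is Gorenstein.
\item $J:_RI^{r-i}=J+I^{i+1}$ whenever $0\le i\le r-1$.
\item $J:_RI^{r-i}=J+I^{i+1}$ whenever
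$0\le i\le\lfloor\frac{r-1}{2}\rfloor$.
\end{enumerate}
\end{thm}

\begin{proof}
The elements $a_1,\dots,a_d$ form a system of parameters, hence a
regular sequence, and $\oR=R/J$ is an Artinian Gorenstein ring. The
ideal $\oI=I/J$ satisfies $\oI^{\,r+1}=0$, and the equality with index
$i$ in (2) and (3) reads
\begin{equation}\tag{$C_i$}
0:_{\oR}\oI^{\,r-i}=\oI^{\,i+1}.
\end{equation}

\smallskip
\noindent
$(2)\Longleftrightarrow(3)$: By \ref{facts}(d), taking annihilators
turns $(C_i)$ into $(C_{r-1-i})$. One of the two indices is at most
$\lfloor\frac{r-1}{2}\rfloor$.

\smallskip

The classes $a_1^*,\dots,a_d^*\in I/I^2$ form a homogeneous system of
parameters of $G(I)$, since $\dim G(I)=d$ and $I^{r+1}=JI^r$. Under (1)
they form a regular sequence by \ref{facts}(c). Under (2) we have
$J\cap I^n=JI^{n-1}$ for all $n\ge1$ by Lemma \ref{key}. These two
conclusions are equivalent by \ref{facts}(b), so in comparing (1) and
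(2) we may assume both. By \ref{facts}(b) and (c), $G(I)$ is then
Gorenstein if and only if the Artinian local ring
$H=G(\oI)=H_0\oplus\dots\oplus H_r$ is.

We have $H_r=\oI^{\,r}\ne0$. Otherwise $r>0$ and
$I^r=J\cap I^r=JI^{r-1}$, contrary to the minimality of $r$. The socle
of $H$ is a homogeneous ideal, and its component of degree $r$ is
$\oI^{\,r}\cap\Soc(\oR)$, which has length one by \ref{facts}(d). Thus
(1) holds if and only if $\Soc(H)\subseteq H_r$.

\smallskip
\noindent
$(2)\implies(1)$: Let $0\le i<r$ and let $x\in\oI^{\,i}$ represent a
socle element in $H_i$. This element is annihilated by $H_{r-i}$, so
$x\oI^{\,r-i}\subseteq\oI^{\,r+1}=0$. By $(C_i)$ we get
$x\in\oI^{\,i+1}$, so the socle element is zero.

\smallskip
\noindent
$(1)\implies(2)$: Let $0\le i<r$. The inclusion $\supseteq$ in $(C_i)$
holds because $\oI^{\,r+1}=0$. If $x\in\oR\setminus\oI^{\,i+1}$, then
its leading form $x^*\in H$ is nonzero of some degree $j\le i$. The
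ideal $x^*H$ contains a nonzero element of $\Soc(H)\subseteq H_r$, so
$x^*H_{r-j}\neq0$. Hence $0\ne x\oI^{\,r-j}\subseteq x\oI^{\,r-i}$,
which proves $(C_i)$.
\end{proof}

\begin{remark}
The argument applies equally to filtrations, the setting of
\cite{HKU2}. Let $\{F_n\}$ be a descending chain of ideals in the
Gorenstein local ring $R$ such that $F_n=R$ for $n\le0$, $F_1$ is
$\m$-primary, and $F_mF_n\subseteq F_{m+n}$. Suppose that
$J\subseteq F_1$ is a parameter ideal with $F_{n+1}=JF_n$ for all
$n\ge r$, and take $r\ge0$ least with this property. The
Valabrega-Valla criterion holds with $F_n$ in place of $I^n$
\cite[Prop.3.5]{HM}. Making the same substitution in the proofs of
Lemma \ref{key} and Theorem \ref{main} shows that
$\bigoplus_{n\ge0}F_n/F_{n+1}$ is Gorenstein if and only if
$J:F_{r-i}=J+F_{i+1}$ for $0\le i\le r-1$.
\end{remark}

\end{document}
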